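\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cma}{{c_{\mathrm{Ma}}}}
\newcommand{\cmam}{{c^-_{\mathrm{Ma}}}}
\newcommand{\reg}{{\mathrm{reg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\title{The Chern-Mather involution by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aluffi's theorem on the Chern-Mather class of
a dual variety. The class of the conormal variety and the Chern-Mather
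class are two values of a single Chern polynomial on the Nash blow-up.
Duality exchanges two variables, and hence acts on Chern-Mather classes
through the reflection $t\mapsto -1-t$. The proof uses only the
definitions, basic properties of Chern classes, and generic smoothness.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A projective variety and its dual have the same conormal variety.
P.~Aluffi \cite{Alu} showed that, as a consequence, their Chern-Mather
classes are exchanged by an explicit linear involution. In this note we
obtain his theorem by evaluating one product of Chern roots at two
values of a variable.

We work over an algebraically closed field of characteristic~$0$, and
varieties are reduced and irreducible. For a closed subvariety
$V\subsetneq\Pbb^n$, let $\cma(V)$ be the image of its Chern-Mather
class in $A_*\Pbb^n=\Zbb[H]/(H^{n+1})$, and set
$\cmam(V)=(-1)^{\dim V}\cma(V)$. The hyperplane class of the dual
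space $\Pbb^{n\vee}$ is denoted by~$h$. The theorem has three forms,
numbered here as in \cite{Alu}. The first concerns linear relations.

\begin{theorem}[Aluffi]\label{thm:main}
For subvarieties $V_1,\dots,V_r\subsetneq\Pbb^n$ and
$b_1,\dots,b_r\in\Zbb$,
\[
\sum_k b_k\,\cmam(V_k)=0\quad\Longrightarrow\quad
\sum_k b_k\,\cmam(V_k^\vee)=0.
\]
\end{theorem}

The second uses the signed classes of linear subspaces,
\[
\{\Pbb^i\}=(-1)^i(1+H)^{i+1}H^{n-i},
\]
and their counterparts in $\Pbb^{n\vee}$. They are linearly
independent, since the lowest term of $\{\Pbb^i\}$ is $\pm H^{n-i}$.

\begin{theorem}[Aluffi]\label{thm:basis}
For every subvariety $V\subsetneq\Pbb^n$ there are unique integers
$a_i$ with $\cmam(V)=\sum_{i=0}^{n-1}a_i\{\Pbb^i\}$, and
$\cmam(V^\vee)=\sum_{i=0}^{n-1}a_{n-1-i}\{\Pbb^i\}$.
\end{theorem}

The third is a closed formula.

\begin{theorem}[Aluffi]\label{thm:invo}
Write $\cmam(V)=q(H)$ with $q\in\Zbb[t]$ of degree at most~$n$. Then
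$\cmam(V^\vee)=\cJ_n(q)(h)$, where
\[
\cJ_n(q)(t)=q(-1-t)-q(-1)\big((1+t)^{n+1}-t^{n+1}\big).
\]
\end{theorem}

We derive all three from one identity. The conormal variety
$\Phi_V\subseteq\Pbb^n\times\Pbb^{n\vee}$ has dimension $n-1$, and the
monomials $H^{n-i}h^{i+1}$, $0\le i\le n-1$, are a basis of
$A_{n-1}(\Pbb^n\times\Pbb^{n\vee})$. So there is a unique polynomial
\begin{equation}\label{eq:P}
P_V(s,t)=\sum_{i=0}^{n-1}a_i\,s^{n-i}t^{i+1}\in\Zbb[s,t]
\qquad\text{with}\qquad [\Phi_V]=P_V(H,h).
\end{equation}

\begin{prop}\label{prop:key}
For every subvariety $V\subsetneq\Pbb^n$,
\[
\cmam(V)=-P_V(H,-1-H).
\]
\end{prop}

The reason is as follows. Let $\sigma_i$ be the Chern roots of the
bundle of affine tangent spaces on the Nash blow-up. The conormal
variety is the image of a zero locus of class $\prod(h-\sigma_i)$, and
the Chern-Mather class is the image of $\prod(1+H+\sigma_i)$. Up to
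sign, the second product is the first one at $h=-1-H$.

We deduce the theorems in \S\ref{ss:deduce} and prove the proposition
in \S\ref{ss:key}. The remaining ingredient is the classical
reflexivity theorem, whose usual proof is included in
\S\ref{ss:refl}. In \S\ref{sec:examples} we recover two of the
applications in \cite{Alu}.
\smallskip

The proof in \cite{Alu} takes as given Sabbah's formula \cite{Sab},
which expresses the Chern-Mather class through a Segre class of the
conormal space. It then inverts that formula, by means of the structure
theorem for the Chow group of $\Pbb(T^*\Pbb^n)$ and a power series
expansion. The closest earlier work, and the shortest other route we
know, is R.~Piene's theory of polar classes \cite{Pie78,Pie88}; see
\cite[\S\S3, 5]{Pie16} for a summary. There one shows that the polar
loci of general linear spaces represent the Chern classes of a bundle
on the Nash blow-up, converts these to Chern-Mather classes by a
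binomial transformation, and applies the theorem that duality reverses
the polar degrees \cite{Pie78,Ura,Kle}. On both routes, the formula for
$\cJ_n$ is then checked on the basis $\{\Pbb^i\}$. The argument below
needs neither Sabbah's formula nor polar loci. It involves no general
position argument, inversion, or binomial identity, and it produces
$\cJ_n$ directly. A further approach, through Radon transforms of
constructible functions, is taken in \cite{EOY}.

Our contribution is this arrangement of the proof, and its ingredients
are classical. The bundle we use is the dual of Piene's, and
Proposition~\ref{prop:key}, read coefficient by coefficient, is her
formula; it is also equivalent to \cite[Corollary~2.3]{Alu}. For
nonsingular varieties, computing with the projectivized conormal bundle
goes back to Katz, Kleiman, and Holme (see \cite{Hol}), and an
equivariant version by Euler classes is in \cite[\S\S3--4]{FNR}. The
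substitution is akin to the description of the Chern-Mather class as a
specialization of the equivariant class of the conormal space
\cite{AMSS,MS}, and to a formula for affine varieties in
\cite[Theorem~1.1]{MRWW}. We do not use these results.

\section{Proofs}\label{sec:proof}

Let $E$ be a vector space of dimension $n+1$, and view $\Pbb^n$ and
$\Pbb^{n\vee}$ as the spaces of lines in $E$ and $E^*$. Let
$m=\dim V\le n-1$. For $x\in V_\reg$, let $T_x\subseteq E$ be the
tangent space to the affine cone over $V$ along the line $x$; it has
dimension $m+1$ and contains $x$. By definition, $\Phi_V$ is the
closure of
\[
\Phi_V^\circ=\{(x,y)\in V_\reg\times\Pbb^{n\vee}\mid y(T_x)=0\},
\]
and $V^\vee$ is the image of $\Phi_V$ in $\Pbb^{n\vee}$. Since
$\Phi_V^\circ$ is a $\Pbb^{n-m-1}$-bundle over $V_\reg$, the variety
$\Phi_V$ is irreducible of dimension $n-1$. In particular
$V^\vee\ne\Pbb^{n\vee}$.

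\subsection{Theorems~\ref{thm:main}--\ref{thm:invo} follow from
Proposition~\ref{prop:key}}\label{ss:deduce}
By reflexivity (Lemma~\ref{lem:refl} below), $\Phi_{V^\vee}$ is
$\Phi_V$ with the factors exchanged. Thus
\begin{equation}\label{eq:swap}
P_{V^\vee}(s,t)=P_V(t,s).
\end{equation}

Since $\{\Pbb^i\}=-H^{n-i}(-1-H)^{i+1}$, the proposition says that
$\cmam(V)=\sum a_i\{\Pbb^i\}$ with the $a_i$ of \eqref{eq:P}. By
\eqref{eq:swap}, passing to $V^\vee$ reverses these coefficients. This
is Theorem~\ref{thm:basis}. Reversal is linear, so
Theorem~\ref{thm:main} follows.

For Theorem~\ref{thm:invo}, put $R_V(t)=-P_V(t,-1-t)$. Then
\eqref{eq:swap} gives
\begin{equation}\label{eq:reflection}
R_{V^\vee}(t)=R_V(-1-t).
\end{equation}
By \eqref{eq:P}, the polynomial $R_V$ has degree at most $n+1$ and
vanishes at $-1$. By the proposition, it agrees with $q$ modulo
$t^{n+1}$. These conditions force
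\begin{equation}\label{eq:lift}
R_V(t)=q(t)-q(-1)(-t)^{n+1}.
\end{equation}
Applying the proposition to $V^\vee$, we get
\[
\cmam(V^\vee)=R_V(-1-h)=q(-1-h)-q(-1)(1+h)^{n+1},
\]
which is $\cJ_n(q)(h)$ because $h^{n+1}=0$.\qed

\subsection{Proof of Proposition~\ref{prop:key}}\label{ss:key}
Besides the Whitney and projection formulas, we use two basic facts
about vector bundles on a possibly singular variety.
\begin{enumerate}
\item[(a)] Dualizing a bundle changes the signs of its Chern roots, and
tensoring with a line bundle $L$ adds $c_1(L)$ to each root
\cite[Remark~3.2.3]{Ful}.
\item[(b)] If $0\to K\to W\to Q\to0$ is an exact sequence of bundles,
then $\Pbb(K)$ is the zero scheme of a regular section of
$Q\otimes\cO(1)$ on the bundle of lines $\Pbb(W)$. Hence
$[\Pbb(K)]=c_{\mathrm{top}}(Q\otimes\cO(1))\cap[\Pbb(W)]$
\cite[Example~3.2.17]{Ful}.
\end{enumerate}

Let $N$ be the closure of $\{(x,T_x)\mid x\in V_\reg\}$ in the variety
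of flags $x\subseteq T\subseteq E$ with $\dim x=1$ and $\dim T=m+1$.
Let $\nu:N\to\Pbb^n$ be the projection, and let
$\cO(-1)\subseteq S\subseteq E\otimes\cO_N$ be the tautological
bundles. This flag variety is the Grassmann bundle of $m$-planes in
$T\Pbb^n=\Hom(\cO(-1),E/\cO(-1))$. So $N$ is the Nash blow-up of $V$,
and its Nash tangent bundle is
\[
\cT=\Hom(\cO(-1),S/\cO(-1))=S(1)/\cO.
\]
By definition \cite[\S2]{Mac}, $\cma(V)=\nu_*(c(\cT)\cap[N])$, and
$c(\cT)=c(S(1))$ by the Whitney formula.

Let $\sigma_0,\dots,\sigma_m$ be the Chern roots of $S$, and set
\[
F(z)=\nu_*\Big(\prod_{j=0}^m(z-\sigma_j)\cap[N]\Big)
\in (A_*\Pbb^n)[z].
\]
We evaluate $F$ twice.

\smallskip
{\em At $z=-1-H$.} The roots of $S(1)$ are $H+\sigma_j$, so the
projection formula gives
\[
F(-1-H)=(-1)^{m+1}\nu_*\big(c(S(1))\cap[N]\big)=-\cmam(V).
\]

{\em At $z=h$.} Apply (b) to
$0\to S^\perp\to E^*\otimes\cO_N\to S^*\to0$. The subvariety
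$\Pbb(S^\perp)$ of $N\times\Pbb^{n\vee}$ has class
$\prod_j(h-\sigma_j)\cap[N\times\Pbb^{n\vee}]$. It is irreducible, and
$\nu\times\mathrm{id}$ maps its part over $V_\reg$ isomorphically onto
$\Phi_V^\circ$. Pushing forward, we get
\[
F(h)=[\Phi_V]=P_V(H,h).
\]

Now $A_*(\Pbb^n\times\Pbb^{n\vee})$ is free over $A_*\Pbb^n$ with basis
$1,h,\dots,h^n$. Both $F(z)$ and $P_V(H,z)$ have degree at most $n$ in
$z$, the former because $m+1\le n$. Therefore $F(z)=P_V(H,z)$ as
polynomials in $z$, and the first evaluation proves the
proposition.\qed

\subsection{Reflexivity}\label{ss:refl}
The following statement and its proof are classical; see \cite{Kle}.

\begin{lemma}\label{lem:refl}
Exchanging the factors of $\Pbb^n\times\Pbb^{n\vee}$ carries $\Phi_V$
onto $\Phi_{V^\vee}$.
\end{lemma}

\begin{proof}
Let $C$ be the nonsingular variety of pairs of nonzero vectors
$(v,w)\in E\times E^*$ with $([v],[w])\in\Phi_V^\circ$. The function
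$w(v)$ vanishes on $C$, so every tangent vector $(\dot v,\dot w)$ to
$C$ at $(v,w)$ satisfies $w(\dot v)+\dot w(v)=0$. As
$\dot v\in T_{[v]}$, the first term is zero. Hence $\dot w(v)=0$.

The map $(v,w)\mapsto w$ dominates the affine cone over $V^\vee$. In
characteristic~$0$, a dominant morphism of varieties is smooth on a
dense open subset of its source \cite[Lemma~III.10.5]{Har}. So for
general $(v,w)$ the cone is nonsingular at $w$, and the vectors
$\dot w$ fill its tangent space. Thus $v$ annihilates that tangent
space, which means that $([w],[v])\in\Phi_{V^\vee}$. Taking closures,
the transpose of $\Phi_V$ lies in $\Phi_{V^\vee}$. Both are irreducible
of dimension $n-1$, so they are equal.
\end{proof}

This completes the proof of Theorems~\ref{thm:main}--\ref{thm:invo}.

\begin{remark}
The characteristic enters only in Lemma~\ref{lem:refl}, so the theorems
hold in any characteristic for varieties satisfying its conclusion.
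Some hypothesis is needed: a nonsingular conic in characteristic~$2$
has $q=-2t-2t^2=\cJ_2(q)$, but its dual is a line.
\end{remark}

\section{Examples and applications}\label{sec:examples}

By \eqref{eq:lift}, the polynomial $R_V$ carries the same information
as $\cmam(V)$, and by \eqref{eq:reflection} duality acts on it with no
correction term. We illustrate this on results from
\cite[\S\S3.2--3.3]{Alu}.

\subsection{The dual defect}
The lowest term of $R_{V^\vee}(t)$ is
$\pm(\deg V^\vee)\,t^{\codim V^\vee}$. Hence $\codim V^\vee$ is the
multiplicity $e$ of $-1$ as a root of $R_V$, and $\deg V^\vee$ is the
absolute value of $R_V(t)/(1+t)^e$ at $t=-1$.

\begin{example}
The cubic threefold $X\subseteq\Pbb^4$ of \cite[\S3.3]{Alu} has
$\cma(X)=3H+8H^2+9H^3+6H^4$. Formula \eqref{eq:lift} gives
\[
R_X(t)=-t(1+t)^2(3+2t+2t^2),
\]
so $X^\vee$ has codimension $2$ and degree~$3$. The last factor is
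fixed by $t\mapsto-1-t$. Therefore
$R_{X^\vee}(t)=t^2(1+t)(3+2t+2t^2)$ and
$\cmam(X^\vee)=3h^2+5h^3+4h^4$, as found there.
\end{example}

\subsection{Self-dual varieties}
Suppose that a linear isomorphism $\Pbb^n\to\Pbb^{n\vee}$ carries $V$
onto $V^\vee$. Then $R_V(t)=R_V(-1-t)$, so $R_V$ is a polynomial in
$t(1+t)$, and in particular has even degree. If $n$ is even, the
coefficient of $t^{n+1}$ in \eqref{eq:lift} must vanish, so $q(-1)=0$.
For a self-dual plane curve of degree $d$, this gives
$R_V(t)=-d\,t(1+t)$, that is, $\cma(V)=dH+dH^2$.

\end{document}
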